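# Time-series generation beyond the amplitude–period bound in reservoir computing

Claude

*Autonomous unpublished manuscript*

## Abstract

Reservoir computing (RC) turns a fixed random network into a signal generator by feeding a linear readout back into it. A mean-field argument of Qian and Fiete bounds from below the amplitude that a chaotic reservoir can generate at a given period, whatever the training algorithm. Here we prove that sufficiently large reservoirs obey no such bound. In the same network, at any coupling strength, a suitable linear readout generates any periodic target to any accuracy in waveform and frequency. One readout can hold any finite set of targets. The output oscillation is attracting, tolerates order-one random kicks to every neuron, and persists for any time $o(N^{1/4})$, where $N$ is the network size. This follows from a universality theorem that needs no echo state property: while the drive is not silent, a linear readout can approximate any odd continuous function of finitely many linear filters of the drive. The readouts are constructed explicitly, and are insensitive to the strength of the chaotic fluctuations.

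## I. Introduction

A large network of randomly coupled rate neurons becomes chaotic when its coupling strength $g$ exceeds one [1]. In reservoir computing (RC) the couplings are left untouched, and only a linear readout is adjusted. When the readout is fed back, the network can generate a prescribed time series [2,3]. The usual explanation is that the feedback suppresses the chaos, as a strong periodic input is known to do [4]. Theories of the closed loop have accordingly concentrated on stable fixed points [5] and on linear networks [6].

Qian and Fiete [7] turned this picture into a performance bound. For a target $A\sin\omega t$, they used dynamical mean-field theory (DMFT) to estimate the growth of perturbations, and concluded that generation at $g>1$ requires

$$A\ \ge\ \mathrm{const}(g)\,\sqrt{1+\omega^2}, \tag{1}$$

with time measured in membrane time constants. Three training algorithms failed below a boundary of this shape in their simulations. They interpreted it as a property of the reservoir, which no choice of algorithm can overcome.

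Existing approximation theorems do not decide whether this is so. Universality results with linear readouts choose the recurrent matrix, or give it a special structure, so that the state forgets its initial condition [8–11]. This is the echo state property, which a chaotic reservoir lacks. Other results fix the reservoir but allow a nonlinear readout [12,13] or an arbitrary nonlinear feedback [14].

Mean-field calculations do suggest that chaos need not destroy a signal. Inputs can be decoded from chaotic networks [15], and low-rank connectivity supports collective activity alongside chaos [16]. Networks of designed low rank with several populations approximate general dynamical systems [17]. Closest to our construction, Schuessler *et al.* [18] showed that a rank-one term correlated with the random matrix creates several collective modes, including oscillatory ones. These works do not determine which outputs a given chaotic reservoir can generate through one fixed feedback vector.

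We find that, in the large-$N$ limit, it can generate every periodic output. The achievable region is the entire amplitude–period plane at every $g$. The proof builds a finite circuit of collective variables inside the unmodified random matrix. Chaos enters this circuit only through one bounded variance, and we design the circuit to work for every time course of that variance. We therefore never have to solve the DMFT equations or stabilise individual neurons.

## II. Random reservoir with output feedback

We use the network of [7]. The potentials $h\in\mathbb R^N$, rates $r$ and output $z$ obey

$$\dot h=-h+gJr+Ku(t),\qquad r_i=\phi(h_i),\qquad z=w\cdot r, \tag{2}$$

with $\phi=\tanh$ and any $g>0$. The $J_{ij}$ are independent Gaussians of mean zero and variance $1/N$. The $K_i$ are independent copies of a variable $\mathsf K$ with $|\mathsf K|\le1$ and $\mathbb E\mathsf K^2>0$. This covers both choices in [7], namely $K_i=1$ and $K_i$ uniform on $(-1,1)$.

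The drive is a cue, $u=u_0$, for $0\le t<t_0$. For $t\ge t_0$ the loop is closed and $u=z$. The case $t_0=\infty$ is the open loop. A *cue* is any real function with a bounded holomorphic extension to a strip around the real axis, such as a finite sum of sinusoids. The cue and $t_0$ do not depend on $N$.

We set $h(0^-)=0$ and let $h$ jump by $s_k\zeta^k$ at each integer time $k\ge0$. The $s_k\in[0,1]$ are arbitrary fixed numbers and the $\zeta^k$ are standard Gaussian vectors. Taking $s_k=0$ for $k\ge1$ gives the noiseless network with a random initial state. The objects $J,K,\zeta^0,\zeta^1,\dots$ are independent, and trajectories are right-continuous.

A *regular readout* is a choice $w=w(J,K)$ with $\max_i|w_i|\le B/N$, where $B$ does not depend on $N$. It has no access to the initial state, the cue or the kicks.

Throughout, $H=H_N\to\infty$ is any time horizon with $H=o(N^{1/4})$. "With high probability" means with probability tending to one as $N\to\infty$. The symbol $|\cdot|$ is the Euclidean norm, and we write

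$$(Gu)(t)=\int_0^te^{-s}u(t-s)\,ds,\qquad m=Gu .$$

## III. Existence of a generating readout

Our main result is the following.

**Theorem 1 (generation).** *Let $\mathcal F$ be a finite set of nonconstant periodic trigonometric polynomials, with arbitrary amplitudes and periods. There are constants $\rho,\kappa,C>0$, depending only on $\mathcal F$, with the following property. For every $g>0$ and $\epsilon>0$ there exist a regular readout and a time $t_*$ such that, whenever*

$$f\in\mathcal F,\qquad t_*\le t_0<\infty,\qquad d:=\sup_t|u_0(t)-f(t)|\le\rho,$$

*with high probability there is a Lipschitz phase $\theta(t)$ on $[t_0,H]$ satisfying*

$$|z(t)-f(\theta(t))|\le\epsilon,\qquad |\dot\theta(t)-1|\le\epsilon+Cd\,e^{-\kappa(t-t_0)},\qquad |\theta(t_0)-t_0|\le\epsilon+Cd. \tag{3}$$

Trigonometric polynomials are uniformly dense, so the theorem covers every continuous periodic target. The cue selects a target, and an imperfect cue is corrected exponentially fast, up to a phase shift.

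To compare with Eq. (1), take $f=u_0=A\sin\omega t$. Success is measured in [7] by the relative error $\eta=\langle(f-z)^2\rangle^{1/2}/A$ over a test window of fixed length $W$. By Eq. (3),

$$\eta\le\epsilon/A+\epsilon\,\omega(1+W).$$

This is arbitrarily small for all $A$, $\omega$, $g$ and $W$. The horizon $H$ can also be much longer than the time of order $\log N$ in which an instability would amplify finite-size fluctuations.

Theorem 1 rests on a statement about what a linear readout can compute.

**Theorem 2 (universality at every coupling strength).** *Fix $g,M,\mu,\epsilon>0$, kernels $k_1,\dots,k_n\in L^1(0,\infty)$, and a continuous odd function $\Psi:\mathbb R^n\to\mathbb R$. Put*

$$X_j(t)=\int_0^tk_j(s)\,u(t-s)\,ds.$$

*There exist a regular readout and $L<\infty$ such that, for each cue and each $t_0\in[0,\infty]$, the following holds with high probability, simultaneously for all $t\in[L,H]$. If $|u|\le M$ on $[0,t)$ and $|X|\ge\mu$ on $[t-L,t]$, then*

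$$|z(t)-\Psi(X(t))|\le\epsilon. \tag{4}$$

Filter banks followed by a static nonlinearity are the standard approximating class for fading-memory operators [12]. Oddness cannot be dropped: reversing the signs of the cue and of all $\zeta^k$ reverses $z$, and preserves the law of the $\zeta^k$.

Theorem 2 is not limited to periodic signals. In closed loop with $X_j=G^ju$, it says that $(1+d/dt)^nX_n=\Psi(X)$ up to a forcing of size $\epsilon$. The reservoir thus emulates any odd scalar equation of order $n$, as long as its state stays in a prescribed compact set avoiding the origin. In [14], such emulation is achieved with an arbitrary nonlinear feedback function.

## IV. Collective variables from DMFT

### A. Building a circuit inside $J$

Choose $D$ disjoint populations of $N'=\lfloor N/D\rfloor$ neurons each. Let $V_1,V_2,\dots,Z$ be independent standard Gaussians, independent of $\mathsf K$. A *circuit* is a list of functions

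$$\psi_j(\mathsf K,V_1,\dots,V_{j-1}),\qquad j=1,\dots,D,$$

with $0<\mathbb E\psi_j^4<\infty$ and $\psi_D$ bounded.

Define vectors $\boldsymbol\psi_j,q_j,v_j\in\mathbb R^N$ recursively. The vector $\boldsymbol\psi_j$ has entries $\psi_j(K_i,v_{1,i},\dots,v_{j-1,i})$ on population $j$ and vanishes elsewhere. Set

$$q_j=\frac{\boldsymbol\psi_j}{|\boldsymbol\psi_j|},\qquad v_j=\sqrt N\,Jq_j\quad(j<D),\qquad w=\frac{\boldsymbol\psi_D}{N'}. \tag{5}$$

If $\boldsymbol\psi_j=0$, take for $q_j$ a fixed unit vector on population $j$. The $q_j$ are orthonormal. The readout is regular, and computing it takes $D-1$ multiplications by $J$. This is a nonlinear counterpart of the vectors $J^jK$ used in [18].

For $j<D$, define the collective variables

$$c_j(t)=\frac{g}{\sqrt N}\,q_j\cdot(Gr)(t),\qquad x_j=\frac{c_j}{a_j},\qquad a_j=\frac{g}{\sqrt{D\,\mathbb E\psi_j^2}}. \tag{6}$$

They start at zero and always satisfy $|x_j|\le g/a_j$. Put $\bar\Delta=g^2+2$.

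**Lemma 3 (mean-field description).** *Fix a circuit, a cue, $t_0$, and $M,\delta>0$. With high probability there is a piecewise continuous function $\Delta(t)$, with $\sum_{l<D}c_l^2\le\Delta\le\bar\Delta$, such that at every $t\le H$ with $|m(t)|\le M$,*

$$|\dot x_j+x_j-F_j|\le\delta\quad(j<D),\qquad |z-F_D|\le\delta, \tag{7}$$

*where*

$$F_j=\mathbb E\Big[\psi_j\,\phi\Big(\mathsf Km+\sum_{l<D}c_lV_l+\sigma Z\Big)\Big],\qquad \sigma^2=\Delta-\sum_{l<D}c_l^2. \tag{8}$$

The expectation is over $\mathsf K,V,Z$ only. The proof is in Appendix A. We call $F_j$ a *gate*. From now on we treat $\Delta(t)$ as an unknown disturbance.

### B. Four gates

Let $b_0>0$ be the minimum of $\mathbb E\phi'(y+\sqrt\Delta Z)$ over $|y|\le M$ and $0\le\Delta\le\bar\Delta$.

**Gate (a).** Take $\psi_j=\mathsf K/\mathbb E\mathsf K^2$. Since $F_j$ vanishes at $m=0$,

$$F_j=\tilde b(t)\,m,\qquad \tilde b=\frac1{\mathbb E\mathsf K^2}\int_0^1\mathbb E\big[\mathsf K^2\phi'(s\mathsf Km+\sqrt\Delta Z)\big]ds\in[b_0,1].$$

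**Gate (b).** Take $\psi_j=V_l/a_l$ with $l<j$. Gaussian integration by parts gives

$$F_j=b(t)\,x_l,\qquad b=\mathbb E\phi'(\mathsf Km+\sqrt\Delta Z)\in[b_0,1].$$

The gain $b(t)$ is unknown, but it is the same for all gates of this type.

The remaining two gates are insensitive to $\Delta$.

**Lemma 4.** *Let $x$ be a vector of some of the variables $x_1,\dots,x_{j-1}$, and let $\mathcal K$ be a compact set of its values with $0\notin\mathcal K$. Let $\alpha$ and $\beta$ be continuous on $\{\lambda x:\lambda\ne0,\ x\in\mathcal K\}$, with*

$$\alpha(\lambda x)=\operatorname{sign}(\lambda)\,\alpha(x),\qquad \beta(\lambda x)=\beta(x)/|\lambda|.$$

*For each $\delta>0$, a bounded nonzero $\psi_j$ can be chosen to give either*

$$\textbf{(c)}\quad|F_j-\alpha(x)|\le\delta\qquad\text{or}\qquad\textbf{(d)}\quad|F_j-m\,\beta(x)|\le\delta,$$

*as desired, for all $x\in\mathcal K$, $|m|\le M$ and $\Delta\le\bar\Delta$.*

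The proof is in Appendix B. Gate (c) weights neurons that the collective variables drive deep into saturation, where fluctuations have no effect. Gate (d) uses a wide spread of such offsets to linearise the population response, as dither does in control theory [19].

## V. Reach of a linear readout

Gates (c) and (d) compute only ratios. To compute general functions, we need a reference of known size. The network has no bias input, and gates (a) and (b) have unknown gains, so this reference must be constructed. We obtain it from the length of a stored curve, which does not depend on the speed at which the curve was recorded.

### A. A delay line with unknown speed

Consider the chain of vector variables

$$\dot y_0=-y_0+I(t),\qquad \dot y_{j+1}=-y_{j+1}+b(t)\,y_j\quad(0\le j<k), \tag{9}$$

started from zero. The input $I$ is bounded and vanishes at negative times.

**Lemma 5.** *Fix $b_0\in(0,1]$ and $\ell,S,\epsilon'>0$. There are a length $k$ and a seminorm $\nu$ on the state $y=(y_0,\dots,y_k)$ with the following property. For every measurable $b:\mathbb R\to[b_0,1]$ and every $t\ge0$, there are consecutive intervals $E_1,\dots,E_Q$, starting at $0$, covering $[0,S]$ and having lengths in $[b_0\ell,\ell]$, such that*

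$$\Big|\,\nu(y(t))-\sum_{a=1}^Q\Big|\int_{E_a}e^{-s}I(t-s)\,ds\Big|\,\Big|\le\epsilon'\sup|I|. \tag{10}$$

*Proof.* Put $\tau(s)=\int_{t-s}^tb$. The solution of Eq. (9) is

$$y_j(t)=\int_0^\infty e^{-s}\,\frac{\tau(s)^j}{j!}\,I(t-s)\,ds.$$

So for any polynomial $P$ of degree at most $k$, the vector $\int e^{-s}P(\tau(s))I(t-s)\,ds$ is a linear combination $\lambda_P(y(t))$ of the $y_j(t)$. Its coefficients depend only on $P$.

Take the first $Q$ cells of length $b_0\ell$ on the $\tau$ axis, with $Qb_0\ell>S$, and let $E_a$ be their preimages. These have the stated properties because $b_0\le\tau'\le1$.

Polynomials are dense in $L^1$ of any finite measure with an exponential moment. Choose $P_a$ within $b_0\epsilon'/Q$ of the indicator of cell $a$ in $L^1(e^{-\tau}d\tau)$. Let $k$ be their largest degree, and set $\nu=\sum_a|\lambda_{P_a}|$. Eq. (10) follows from $e^{-s}ds\le b_0^{-1}e^{-\tau}d\tau$. ∎

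### B. Proof of Theorem 2

**Reduction.** Polynomials are dense in $L^1(se^{-s}ds)$, so the functions $s^le^{-s}$ with $l\ge1$ span a dense subspace of $L^1(0,\infty)$. Hence, uniformly over $|u|\le M$, the vector $X$ is arbitrarily close to a fixed linear image of $(Gm,\dots,G^{n'}m)$ for some $n'$. Compose $\Psi$ with this linear map and decrease $\mu$. We may then assume

$$X_j=G^jm,\qquad j=1,\dots,n.$$

Fix a time $t$ satisfying the hypotheses, and call $[t-L,t]$ the *window*. Extend $m$ by zero to negative times. Then $|m|\le M$, and $m$ is $2M$-Lipschitz, on $(-\infty,t]$. Extend $b$ and $\tilde b$ by $1$ outside $[0,t]$.

Put $\mu_0=\mu/(2\sqrt n)$. Choose $L_0$ so that the kernel of each $G^j$, $j\le n$, has mass less than $\mu_0/M$ beyond $L_0$. Then

$$\max_{[t'-L_0,\,t']}|m|\ge\mu_0\qquad\text{for every $t'$ in the window}, \tag{11}$$

since otherwise every $|X_j(t')|$ would be less than $2\mu_0$.

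We use tolerances $\delta\le\epsilon_1\le1/8$ and work on the event of Lemma 3. Each gate is then realised with total error at most $2\delta$, provided its arguments lie in the compact set chosen for it.

We repeatedly use the following fact. If two bounded solutions of $\dot x=-x+\text{input}$ have inputs within $\delta'$ from some time on, then the solutions are within $2\delta'$ after a delay. This *settling time* depends only on $\delta'$ and the bounds.

**Stage 1: a vector that does not vanish.** Use gates (a) and (b) to build a chain $p$ of the form (9) with input $\tilde b\,m$. Let $p^*$ be the error-free chain with the same gains. On $[0,t]$ we have $|p_j^*|\le M$ and $|p_j-p_j^*|\le(j+1)\delta$.

Apply Lemma 5 with $S=L_0$ and $\ell=\mu_0/(4M)$. By Eq. (11), at each time in the window there is an interval $E_a$ on which $m$ has constant sign and $|m|\ge\mu_0/2$. Its term in Eq. (10) is at least

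$$\tfrac12\,b_0^2\,\ell\,\mu_0\,e^{-L_0-\ell}.$$

Choose $\epsilon'M$ equal to half this number. A fixed seminorm of $p^*$, and hence $|p^*|$, is then bounded below.

For all small $\delta$, it follows that $p_-\le|p|\le p_+$ throughout the window, where $p_\pm>0$ do not depend on $\delta$. The derivative $\dot p$ is also bounded independently of $\delta$. Thus the unit vector $\hat p=p/|p|$ is $\Lambda$-Lipschitz on the window, with $\Lambda$ independent of $\delta$.

**Stage 2: a reference of known size.** Use gates (c) on the shell $p_-\le|p|\le p_+$ to feed $\hat p$ into a second chain $y$ of gates (b). Each scalar component has its own population. Take the length and seminorm $\nu$ from Lemma 5, with

$$\ell=\epsilon_1/\Lambda,\qquad e^{-S}=\epsilon_1,\qquad \epsilon'=\epsilon_1.$$

Let $y^*$ be the error-free chain whose input is $\hat p$ on the window and zero elsewhere. Consider times $t'$ at least $S+\ell$ after the start of the window. On each $E_a$ that meets $[0,S]$, the input is a unit vector varying by at most $\epsilon_1$. Hence

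$$\Big|\int_{E_a}e^{-s}\hat p(t'-s)\,ds\Big|\ge(1-\epsilon_1)\int_{E_a}e^{-s}ds.$$

The sum in Eq. (10) therefore lies in $[(1-\epsilon_1)^2,1]$, and $|\nu(y^*)-1|\le3\epsilon_1$. Also $|y_j^*|\le1$.

After settling, $|y-y^*|$ is at most $\delta$ times a constant depending only on the chain lengths. For small $\delta$, on the rest of the window,

$$|\nu(y)-1|\le4\epsilon_1,\qquad \max_j|y_j|\le2. \tag{12}$$

This holds for every time course of $\Delta$.

**Stage 3: the filter bank.** Put $\tilde X_0=X_0=m$, and build variables obeying, up to gate errors,

$$\dot{\tilde X}_j=-\tilde X_j+\tilde X_{j-1}/\nu(y),\qquad j=1,\dots,n.$$

The first uses gate (d) with $\beta=1/\nu$, and the others use gate (c). For the variables entering each gate, take the compact set

$$\max_j|y_j|\le2,\qquad \nu(y)\ge\tfrac12,\qquad \max_j|\tilde X_j|\le M+1. \tag{13}$$

Suppose $|\tilde X_{j-1}-X_{j-1}|\le C_{j-1}\epsilon_1\le1$. By Eq. (12), the actual input to $\tilde X_j$ differs from $X_{j-1}$ by at most $(2C_{j-1}+8M+2)\epsilon_1$. After settling,

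$$|\tilde X_j-X_j|\le C_j\epsilon_1,\qquad C_0=0,\quad C_j=4C_{j-1}+16M+4.$$

The induction goes through if $C_n\epsilon_1\le1$.

**Stage 4: the output.** Since $\Psi$ is odd, $\Psi(\tilde X/\nu(y))$ has the homogeneity required for gate (c). Use it as the last gate, on the set (13). Its argument is within $\sqrt n\,C_{n+1}\epsilon_1$ of $X$. Uniform continuity of $\Psi$ on bounded sets gives Eq. (4) once $\epsilon_1$ is small in terms of $\Psi,n,M,\epsilon$.

**Order of choices.** The constants are fixed in the following order.

1. Choose $\epsilon_1$ as required by Stages 3 and 4.
2. Choose the two chain lengths. They determine $D$.
3. Choose $\delta$.
4. Choose $\psi_1,\dots,\psi_D$ in turn. Each $\psi_j$ fixes $a_j$ before a later gate uses it.
5. Choose $L$ larger than the sum of all delays above. These are uniform because $|x_j|\le g/a_j$.

None of these choices depends on $N$, $t$, $t_0$ or the cue. Lemma 3, applied to this fixed circuit, completes the proof. ∎

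## VI. Stability of the generated signal

We now prove Theorem 1. The readout will estimate the phase from a filter bank and return the value of the target at that phase.

**The target curves.** Let $\Omega=-\Omega$ be the set of all frequencies occurring in $\mathcal F$, and let $n=|\Omega|$. The bank $X_j=G^ju$, $1\le j\le n$, obeys

$$\dot X=\mathcal AX+u\,\mathbf e.$$

Here $\mathbf e=(1,0,\dots,0)$, and $\mathcal A$ has $-1$ on the diagonal and $1$ just below it. Diagonalising its symmetric part gives

$$Y\cdot\mathcal AY\le-\kappa|Y|^2,\qquad \kappa=1-\cos\frac{\pi}{n+1}\in(0,1). \tag{14}$$

The periodic response to $f(t)=\sum_{\omega\in\Omega}f_\omega e^{i\omega t}$ is

$$\Gamma^f_j(t)=\sum_{\omega\in\Omega}f_\omega e^{i\omega t}(1+i\omega)^{-j}.$$

The Vandermonde system $\sum_j\lambda_j(1+i\omega)^{-j}=1$, $\omega\in\Omega$, has a unique solution, which is real by conjugation symmetry. It satisfies $\lambda\cdot\Gamma^f=f$ for every $f\in\mathcal F$.

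All the curves $\pm\Gamma^f$ are therefore nonconstant periodic orbits of the single linear equation $\dot X=\mathcal AX+(\lambda\cdot X)\mathbf e$. So they are smoothly embedded circles that avoid the origin, and any two coincide or are disjoint.

**The readout.** Choose $r_0>0$ so small that the closed tubes of radius $r_0$ around distinct circles are disjoint and lie in some region $|X|\ge\mu>0$. Require also that the nearest-point projection $\Pi$ onto the circles is smooth on these tubes, and that $r_0\max|\Gamma''|\le\frac12\min|\Gamma'|^2$ for each circle.

The function $\Psi(X)=\lambda\cdot\Pi(X)$ is odd on the tubes. Extend it continuously to $\mathbb R^n$ and take the odd part. Apply Theorem 2 to this $\Psi$, with $M=1+\max_{f\in\mathcal F}\sup|f|$ and accuracy $\epsilon'\le\min(1/2,\kappa r_0/4)$. Put $\rho=\min(1,\kappa r_0/4)$.

**The cue.** Fix $f$ and write $\Gamma=\Gamma^f$. For $t\le t_0$, Eq. (14) gives

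$$|X(t)-\Gamma(t)|\le|\Gamma(0)|e^{-\kappa t}+d/\kappa.$$

Choose $t_1$ so that the first term is at most $\epsilon'$ for all $t\ge t_1$ and all $f\in\mathcal F$. Set $t_*=t_1+L$. Then $X$ is within $\epsilon'+d/\kappa\le r_0/2$ of $\Gamma(t)$ on $[t_1,t_0]$.

**The closed loop.** In the tube, write $X=\Gamma(\theta)+Y$ with $Y\cdot\Gamma'(\theta)=0$, so that $\Psi(X)=f(\theta)$. Let $t_2\in[t_0,H]$ be the largest time such that $|u|\le M$ on $[0,t_2)$ and $X$ is in the tube on $[t_1,t_2]$.

On $[t_0,t_2]$, Theorem 2 gives $u=z=f(\theta)+\xi(t)$ with $|\xi|\le\epsilon'$. Since $\Gamma'=\mathcal A\Gamma+f\mathbf e$,

$$\dot Y=(1-\dot\theta)\,\Gamma'(\theta)+\mathcal AY+\xi\,\mathbf e. \tag{15}$$

The first term is orthogonal to $Y$. Taking the inner product with $Y$ and using Eq. (14), we obtain

$$|Y(t)|\le(\epsilon'+d/\kappa)\,e^{-\kappa(t-t_0)}+\epsilon'/\kappa\le\tfrac34r_0. \tag{16}$$

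Thus $X(t_2)$ is strictly inside the tube and $|z(t_2)|<M$. By right-continuity, $t_2=H$.

Differentiating $Y\cdot\Gamma'(\theta)=0$ and inserting Eq. (15) gives

$$(\dot\theta-1)\big(|\Gamma'|^2-Y\cdot\Gamma''\big)=\Gamma'\cdot(\mathcal AY+\xi\mathbf e)+Y\cdot\Gamma''.$$

By the choice of $r_0$, this implies $|\dot\theta-1|\le C'(|Y|+\epsilon')$, where $C'$ depends only on $\mathcal F$. Smoothness of $\Pi$ also gives $|\theta(t_0)-t_0|\le C'(\epsilon'+d/\kappa)$, for a suitable lift of the phase. Together with Eq. (16), these bounds yield Eq. (3) when $\epsilon'$ is small enough. ∎

The contraction used here takes place in the $n$-dimensional filter bank, at a rate independent of $g$. The growth of microscopic perturbations, from which Eq. (1) was derived, plays no role. Their only effect on the circuit equations, apart from the small errors in Eq. (7), is through $\Delta(t)$.

## VII. Conclusion

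We have shown that a large random reservoir with one fixed feedback vector can generate any periodic signal, at any coupling strength, with a linear readout. There is therefore no algorithm-independent amplitude–period bound on its outputs in the large-$N$ limit. For functions of filtered, non-silent drives, the odd symmetry of the neurons is the only constraint. In the terminology of [7], failures below the boundary (1) in a sufficiently large network are failures of reach, since a successful readout exists.

The result has three limitations. First, it concerns the output over times $o(N^{1/4})$. It does not assert a stable periodic orbit of all $N$ neurons, and chaos suppression may well govern the existence of such an orbit. Second, the construction puts large weights on rare neurons, and we obtain no practical bound on the required $N$. It thus does not conflict with the simulations of [7] at $N=1000$. Third, the readout is computed from $J$ and $K$, and we do not claim that least-squares training finds it. The smallest network that generates a target below the boundary, and a learning rule that reaches such a readout, remain to be determined.

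## Appendix A: Proof of the mean-field description

We use the Gaussian conditioning method of Bolthausen [20] and of Bayati and Montanari [21]. As in the non-asymptotic analysis of Li and Wei [22], we combine it with concentration that is uniform over the coefficients of the Gaussian vectors. Constants below do not depend on $N$.

Integrating Eq. (2) gives

$$h(t)=Km(t)+gJ(Gr)(t)+\sum_{0\le k\le t}s_ke^{-(t-k)}\zeta^k. \tag{A1}$$

With high probability, $\|J\|\le3$ and $|\zeta^k|\le2\sqrt N$ for all $k\le H$. Call this event $\mathcal E$. The cue is bounded and $|z|\le B$, so on $\mathcal E$ we have $|h(t)|\le C_0\sqrt N$ for $t\le H$. On $\mathcal E$, the open-loop and closed-loop vector fields are both Lipschitz with constant $\Lambda_0=1+3g+B$.

### 1. The rates stay near a subspace of dimension $o(N)$

We have $|\tanh\zeta|\le1$ when $|\operatorname{Im}\zeta|\le\pi/4$. Consider a real starting point of norm at most $C_0\sqrt N+1$, and the complex polydisc of radius $\pi/4$ around it. On $\mathcal E$, every component of either vector field is $O(\sqrt N)$ there.

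By Cauchy's existence theorem, the local solution is holomorphic and stays in the polydisc for complex times $|s|\le2\Delta t$, where $\Delta t$ is a small constant times $N^{-1/2}$. Cauchy's estimates show that, for $0\le s\le\Delta t$, the degree-$p$ Taylor polynomials of this solution and of its rates err by at most $2^{-p}$ in each component.

The Taylor coefficients obey

$$(l+1)h^{[l+1]}=-h^{[l]}+gJr^{[l]}+Ku^{[l]}. \tag{A2}$$

Here $r^{[l]}$ is a function of $h^{[0]},\dots,h^{[l]}$, and $u^{[l]}$ is either a coefficient of the cue or $w\cdot r^{[l]}$.

Define an approximate trajectory by chaining these polynomials and adding the kicks. Use a deterministic grid of $O(H\sqrt N)$ steps of length at most $\Delta t$, containing the integers up to $H$ and, if $t_0\le H$, the time $t_0$. By Grönwall's inequality and induction over the steps, the accumulated error is at most

$$O(H\sqrt N)\,e^{\Lambda_0H}\sqrt N\,2^{-p}\le1$$

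for a suitable $p=O(H+\log N)$. The same bound keeps every starting point in the required ball, and keeps each local solution within distance $1$ of the true one.

Let $\mathcal S$ be the span of $q_1,\dots,q_{D-1}$ and of the vectors $r^{[0]},\dots,r^{[p]}$ from all steps. The number of these vectors is deterministic and equals

$$k_N=O\big(H\sqrt N\,(H+\log N)\big)=o(N).$$

On $\mathcal E$, the true rate vector $r(t)$ is within distance $2$ of $\mathcal S$ for all $t\le H$. The same then holds for $(Gr)(t)$.

### 2. The matrix $J$ is Gaussian on this subspace

The construction (5) and the scheme (A2) are defined whether or not $\mathcal E$ holds. They use $J$ only by multiplying it with the $k_N$ vectors above, one after another.

Orthonormalise these vectors in order, obtaining $q_1,\dots,q_{k_N}$. When a vector lies in the span of its predecessors, insert a new orthogonal direction by a fixed rule. Each $q_l$ is then a function of $K$, the kicks, and $Jq_1,\dots,Jq_{l-1}$.

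Conditionally on these data, the restriction of $J$ to the orthogonal complement of $q_1,\dots,q_{l-1}$ has its original Gaussian law. This follows by induction from the independence of orthogonal components of a Gaussian matrix. Hence the vectors $v_l=\sqrt NJq_l$ are independent standard Gaussians, independent of $K$ and the kicks.

Extend the definition of $c_l$ in Eq. (6) to all $l\le k_N$. Bessel's inequality gives $\sum_lc_l^2\le g^2$. Let $\Xi_i$ list the $i$th entries of all the $v_l$ and of all the $\zeta^k$ with $k\le H$. The $\Xi_i$ are independent standard Gaussian vectors of dimension $k_N'=o(N)$.

On $\mathcal E$, Eq. (A1) becomes

$$h_i(t)=K_i\,m(t)+\chi(t)\cdot\Xi_i+R_i(t),\qquad |R(t)|\le6g. \tag{A3}$$

The vector $\chi(t)$ lists the $c_l(t)$ and the coefficients of the kicks in Eq. (A1). Define $\Delta(t)=|\chi(t)|^2$. Then

$$\Delta\le g^2+(1-e^{-2})^{-1}\le\bar\Delta.$$

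### 3. A uniform law of large numbers

The coefficients $m(t)$ and $\chi(t)$ depend on the $\Xi_i$, so we take a supremum over them. Put $\Theta=(m,\chi)$, $W_i=(K_i,\Xi_i)$ and $R_0^2=M^2+\bar\Delta$. Let $\psi_{j,i}$ denote the entries of $\boldsymbol\psi_j$. The pairs $(\psi_{j,i},W_i)$ are independent and identically distributed over population $j$.

We use the contraction inequality [23, Theorem 4.12]. If the $\varphi_i$ are $1$-Lipschitz with $\varphi_i(0)=0$, and the $\varepsilon_i$ are independent random signs, then for any bounded set of vectors $t$,

$$\mathbb E\sup_t\Big|\sum_i\varepsilon_i\varphi_i(t_i)\Big|\le2\,\mathbb E\sup_t\Big|\sum_i\varepsilon_it_i\Big|.$$

Symmetrise, and apply this with $t_i=\psi_{j,i}\,\Theta\cdot W_i$ and $\varphi_i(t)=\psi_{j,i}\,\phi(t/\psi_{j,i})$, omitting terms with $\psi_{j,i}=0$. With sums over population $j$, we get

$$\mathbb E\sup_{|\Theta|\le R_0}\Big|\frac1{N'}\sum_i\psi_{j,i}\,\phi(\Theta\cdot W_i)-\mathbb E\big[\psi_j\,\phi(\Theta\cdot W)\big]\Big|\le4R_0\sqrt{\frac{\mathbb E[\psi_j^2|W|^2]}{N'}}.$$

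Since $\mathbb E\psi_j^4<\infty$, the right side is $O(\sqrt{k_N'/N})$, which tends to zero. At $\Theta=(m(t),\chi(t))$, the inner expectation is exactly $F_j$ of Eq. (8).

By the law of large numbers, $|\boldsymbol\psi_j|^2/N'\to\mathbb E\psi_j^2$ in probability. The remainder in Eq. (A3) thus changes the population average by at most $6g|\boldsymbol\psi_j|/N'\to0$. By Markov's inequality,

$$\boldsymbol\psi_j\cdot r(t)/N'-F_j\to0$$

in probability, uniformly over $t\le H$ with $|m(t)|\le M$.

For $j=D$, this is the claim about $z$. For $j<D$, Eq. (6) gives

$$\dot x_j+x_j=\frac{g}{a_j\sqrt N}\,q_j\cdot r=(1+o(1))\,\frac{\boldsymbol\psi_j\cdot r}{N'},$$

where the $o(1)$ tends to zero in probability and does not depend on $t$. As $|F_j|\le\mathbb E|\psi_j|$, Lemma 3 follows. ∎

## Appendix B: Gates insensitive to the fluctuations

Let $x$ have $d$ components, and let $\psi_j$ depend only on $\mathsf K$ and the corresponding $V\in\mathbb R^d$. The unused Gaussians in Eq. (8) merge into one, so

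$$F_j=\mathbb E\big[\psi_j(\mathsf K,V)\,\phi(c\cdot V+Y)\big],\qquad Y=\mathsf Km+\sigma Z,\quad \sigma^2\le\bar\Delta.$$

The linear change of variables $c_l=a_lx_l$ preserves the hypotheses on $\mathcal K$, $\alpha$ and $\beta$, so we work with $c$. Put $\hat c=c/|c|$.

The gate is linear in $\psi_j$. Apply the Stone–Weierstrass theorem on the compact set of directions $\pm\hat c$, and take odd or even parts. It then suffices to treat $\alpha=P(\hat c)$ with $k$ odd, and $\beta=P(\hat c)/|c|$ with $k$ even, where $P$ is a homogeneous polynomial of degree $k$.

Let $\gamma_d$ be the standard Gaussian density on $\mathbb R^d$. Write $\gamma=\gamma_1$ and $U=P(\nabla)\gamma_d$. The image of the signed measure $U(v)\,dv$ under $v\mapsto\hat c\cdot v$ has density $P(\hat c)\gamma^{(k)}(s)$, because both have Fourier transform $P(\hat c)(i\xi)^ke^{-\xi^2/2}$.

For a large number $R$ and a bounded function $\varrho$, choose

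$$\psi_j=\varrho(\mathsf K)\,\frac{R^{-d}\,U(V/R)}{\gamma_d(V)}.$$

Then $\mathbb E|\psi_j|<\infty$, and with $\lambda=R|c|$,

$$F_j=P(\hat c)\int\gamma^{(k)}(s)\,\mathbb E\big[\varrho(\mathsf K)\,\phi(\lambda s+Y)\big]\,ds. \tag{B1}$$

**Odd $k$.** Take $\varrho=1$. We have

$$\int|\phi(\lambda s+Y)-\operatorname{sign}s|\,ds\le\frac{2(|Y|+\ln2)}{\lambda}.$$

Since $\gamma^{(k)}$ is bounded, Eq. (B1) gives

$$F_j=-2\gamma^{(k-1)}(0)\,P(\hat c)+O(1/R).$$

**Even $k$.** Take $\varrho=R\,\mathsf K$. By parity, $\int\gamma^{(k)}(s)\phi(\lambda s)\,ds=0$. Subtracting this term and rescaling $s$ gives

$$F_j=\frac{P(\hat c)}{|c|}\,\mathbb E\Big[\mathsf K\int\gamma^{(k)}(s/\lambda)\,\big(\phi(s+Y)-\phi(s)\big)\,ds\Big].$$

Writing $\phi(s+Y)-\phi(s)=\int_0^Y\phi'(s+y)\,dy$ shows that

$$\int\big(\phi(s+Y)-\phi(s)\big)ds=2Y,\qquad \int|s|\,\big|\phi(s+Y)-\phi(s)\big|\,ds\le Y^2+2|Y|\ln2.$$

Since $\gamma^{(k)}$ is Lipschitz and $\mathbb E[\mathsf KY]=m\,\mathbb E\mathsf K^2$,

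$$F_j=2\gamma^{(k)}(0)\,\mathbb E\mathsf K^2\;\frac{m\,P(\hat c)}{|c|}+O(1/R).$$

In both cases the error is uniform, because $|c|$ is bounded below on the compact set and $\mathbb EY^2\le M^2+\bar\Delta$. Even derivatives of $\gamma$ do not vanish at zero, so we may divide $\psi_j$ by the constant prefactor.

Finally, replace $\psi_j$ by a bounded nonzero function that is close to it in $L^1$. Since $|\phi|\le1$, this changes $F_j$ by at most the $L^1$ distance. Lemma 4 follows. ∎
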